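\documentclass{article}

\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{remark}{Remark}

\title{Repairing multiple failures for Reed-Solomon codes with one formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When several nodes storing a Reed-Solomon codeword fail, their contents can often be restored with less communication than it takes to read the whole file. Mardia, Bartan and Wootters proved this by developing a framework of repair matrices and then constructing suitable matrices. We give a simpler proof of their main result. It writes each lost symbol as an explicit linear combination of the downloaded data, and uses only Lagrange interpolation and the additivity of $z\mapsto z^q$. The bound also improves: over a field of size $q^t$, any $r$ failures in a code of dimension $k$ can be repaired from any $k+r(q^s-1)$ other nodes, each sending $t-s$ symbols of the subfield of size $q$. We include short proofs of the other two theorems of their paper.
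\end{abstract}

\section{Introduction}\label{sec:intro}
A storage system based on a Reed-Solomon code treats a file as a polynomial $f$ of degree less than $k$ over a finite field $F$, and gives one evaluation of $f$ to each of $n$ nodes. Suppose that $r$ of the nodes fail. A repair center could read $k$ of the remaining evaluations and interpolate. If $F$ has degree $t$ over a subfield $B$ of size $q$, this costs $kt$ symbols of $B$. The aim of a \emph{repair scheme} is to lower this cost, called the \emph{bandwidth}, by asking more nodes for less data each.

The main result of Mardia, Bartan and Wootters~\cite[Theorem~2]{MBW} is that for every Reed-Solomon code and every $1\le r\le n-k$, there is a scheme with bandwidth at most\footnote{The restriction $r'\le n-k$ is implicit in~\cite{MBW}, where the rounded logarithm is the dimension of a subspace. Without it, $r'=n$ would give bandwidth zero.}
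\begin{equation}\label{eq:mbw}
\min_{r\le r'\le n-k}\ (n-r')\left(t-\left\lfloor\log_q\frac{n-k+r'-1}{2r'-1}\right\rfloor\right).
\end{equation}
In this work we obtain this bound, and a better one, by a direct calculation.

\subsection{Previous work and our contributions}
Guruswami and Wootters~\cite{GW} described linear repair of one failure in terms of the dual code. One finds $t$ dual codewords whose entries have full rank over $B$ at the failed node and low rank elsewhere, applies the field trace to the resulting parity checks, and rebuilds the lost symbol from $t$ of its traces. Dau and Milenkovic~\cite{DM} built such codewords from subspace polynomials, and Dau et al.~\cite{DDKM} treated two and three failures.

The proof of~\eqref{eq:mbw} in~\cite{MBW}, the only earlier proof we know, follows the same plan. It extends the dual-code framework to $r$ failures, generalizes Construction~III of~\cite{DM} to a family of $rt$ dual codewords, bounds their rank at each surviving node, and shows that they jointly have full rank on the failed nodes. Later work on multiple failures, such as~\cite{LWJ,DDKLM}, also proceeds through dual codewords and their ranks.

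Our contributions are as follows. The three theorems are numbered to match those of~\cite{MBW}.
\begin{enumerate}
\item Theorem~\ref{thm:main} proves~\eqref{eq:mbw} with no repair matrix, full-rank condition, trace or dual basis. We write each lost symbol as a weighted sum of rescaled surviving symbols $u_j$, and observe that the sum does not change when every $u_j$ is replaced by $L(u_j)$, for a $B$-linear map $L$ with small image. So node $j$ need only send $L(u_j)$. The same messages serve all the failures, and each failure is decoded separately. The argument improves the fraction in~\eqref{eq:mbw} to $(n-k)/r'$.

\item Theorem~\ref{thm:framework} is the general framework theorem of~\cite{MBW}. Our proof of Theorem~\ref{thm:main} does not use it, but we give a one-paragraph proof, which is a condensed form of the original.

\item Theorem~\ref{thm:small} is the second bandwidth bound of~\cite{MBW}, proved there by an inductive choice of multipliers and an LU decomposition. It follows from Theorem~\ref{thm:main} by substitution, apart from one case that takes another paragraph. The range of $r$ grows from $O(\sqrt t)$ to all $r<t$.
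\end{enumerate}

Two earlier results are especially close to ours. Construction~II of~\cite{DM} repairs one failure at a point $\alpha$ with check polynomials of the form $(X-\alpha)^{q^s}L\bigl(\beta/(X-\alpha)\bigr)$. Our rescaling has one factor $(X-\alpha)^{q^s}$ for each failure, and for $r=1$ our scheme is essentially that construction with an explicit decoder. Kiah et al.~\cite{KKKLW} use exactly our number of nodes and our bandwidth to compute one prescribed weighted sum of the $r$ lost symbols. Theorem~\ref{thm:main} recovers all $r$ symbols at that cost. Finally, raising a parity check to the $q$'th power is a classical device for BCH and Goppa codes~\cite{MS}, and the associated cyclotomic cosets are used to study trace repair in~\cite{KKLK}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, and Section~\ref{sec:framework} treats the framework. The main proof is in Section~\ref{sec:rs}, and the reader may go there directly after Section~\ref{sec:prelim}.

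\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We fix finite fields $B\subseteq F$ with $|B|=q$ and $|F|=q^t$. The map $z\mapsto z^q$ is $B$-linear on $F$. Subspaces of $F$, and their bases and dimensions, are always taken over $B$. We write $[n]=\{1,\ldots,n\}$ and $\ip{w}{c}=\sum_j w_jc_j$. The dual of an $F$-linear code $\cC\subseteq F^n$ under this product is $\cC^\perp$. The rows of a matrix $M$ with indices in $I$ form the matrix $M[I,:]$.

\subsection{Definitions}
Node $j$ holds the symbol $c_j$ of a codeword $c\in\cC$. We work in the model of~\cite{MBW}.

\begin{definition}
An \emph{exact centralized repair scheme} for $r$ failures assigns to each $I\subseteq[n]$ with $|I|\le r$, and each $j\notin I$, a function $g_{I,j}:F\to B^{b_{I,j}}$, in such a way that for $c\in\cC$ the messages $g_{I,j}(c_j)$ determine all $c_i$ with $i\in I$. Its \emph{bandwidth} is $\max_I\sum_{j\notin I}b_{I,j}$. The scheme is \emph{linear} if every $g_{I,j}$ is $B$-linear.
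\end{definition}

We call this a repair scheme for short. The center can always ignore a working node and treat it as failed. Hence it suffices to handle sets $I$ of size exactly $r$, and a scheme for $r'\ge r$ failures also handles $r$ failures.

\section{Framework}\label{sec:framework}
This section applies to every $F$-linear code $\cC\subseteq F^n$, and in particular to scalar MDS codes.

\begin{definition}[\cite{MBW}]
Let $I\subseteq[n]$ have size $r$. A matrix $M\in F^{n\times rt}$ with columns in $\cC^\perp$ is a \emph{multiple-repair matrix} for $I$ if the map $y\mapsto M[I,:]\,y$ is injective on $B^{rt}$. Its \emph{bandwidth} is $\sum_{j\notin I}\dim V_j$, where $V_j\subseteq F$ is the span of the entries of row $j$.
\end{definition}

\begin{theorem}[{\cite[Theorem~1]{MBW}}]\label{thm:framework}
If every $I\subseteq[n]$ of size $r$ has a multiple-repair matrix of bandwidth at most $b$, then $\cC$ has a linear repair scheme for $r$ failures with bandwidth at most $b$.
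\end{theorem}

\begin{proof}
Fix a nonzero $B$-linear map $\tau:F\to B$. Node $j\notin I$ sends $\tau(vc_j)$ for $v$ in a basis of $V_j$, which reveals $\tau(vc_j)$ for all $v\in V_j$. The injection $y\mapsto M[I,:]\,y$ is onto $F^r$, since $|B^{rt}|=|F^r|$. So for any $i\in I$ and $z\in F$, some dual codeword $w=My$ with $y\in B^{rt}$ has $w_i=z$ and vanishes on the rest of $I$. As $w_j\in V_j$ for $j\notin I$, the center can compute
\begin{equation}\label{eq:functional}
\tau(zc_i)=-\sum_{j\notin I}\tau(w_jc_j).
\end{equation}
These values, for all $z\in F$, determine $c_i$, because $z\mapsto\tau(z\gamma)$ is the zero map only for $\gamma=0$.
\end{proof}

\begin{remark}[The converse]\label{rem:converse}
A linear scheme of bandwidth $b$ gives multiple-repair matrices of bandwidth at most $b$, so the results below also hold in matrix form. The argument is standard (see~\cite{GW,LWJ}). By counting, every $B$-linear map $F\to B$ is $x\mapsto\tau(vx)$ for some $v\in F$. Thus node $j$ sends values $\tau(vc_j)$, for elements $v$ spanning a space $U_j$ of dimension at most $b_{I,j}$. For $i\in I$ and $z\in F$, the functional $c\mapsto\tau(zc_i)$ on $\cC$ vanishes whenever all the messages do, so~\eqref{eq:functional} holds on $\cC$ for some $w_j\in U_j$. Set $w_i=z$, and set $w$ to zero on the rest of $I$. Then $\tau(\ip{w}{\gamma c})=0$ for all $c\in\cC$ and $\gamma\in F$, so $w\in\cC^\perp$. Letting $i$ run over $I$ and $z$ over a basis of $F$ gives the $rt$ columns.
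\end{remark}

\section{Centralized repair of RS codes by interpolation}\label{sec:rs}
From now on $\cC$ is the Reed-Solomon code of dimension $k\ge1$ with distinct evaluation points $\alpha_1,\ldots,\alpha_n\in F$. That is, $c_j=f(\alpha_j)$ for a polynomial $f\in F[X]$ of degree less than $k$. We need two textbook facts, which we prove for completeness.

\begin{fact}\label{fact:lagrange}
Let $A\subseteq[n]$, and for $j\in A$ put $\lambda_j=\prod_{\ell\in A\setminus\{j\}}(\alpha_j-\alpha_\ell)^{-1}$. Then $\sum_{j\in A}\lambda_jh(\alpha_j)=0$ for every $h\in F[X]$ of degree at most $|A|-2$.
\end{fact}
\begin{proof}
By Lagrange interpolation, the sum is the coefficient of $X^{|A|-1}$ in $h$.
\end{proof}

\begin{fact}\label{fact:L}
For $0\le s\le t$ there are $a_1,\ldots,a_s\in F$ such that the $B$-linear map
\[ L(z)=z+a_1z^q+\cdots+a_sz^{q^s} \]
from $F$ to $F$ has an image of dimension $t-s$.
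\end{fact}
\begin{proof}
For $s=0$ take $L(z)=z$. Given $L$ for some $s<t$, choose $w\ne0$ in its image and replace $L$ by $L-w^{1-q}L^q$. The kernel of $z\mapsto z-w^{1-q}z^q$ is $wB$, so the image loses exactly one dimension.
\end{proof}

\subsection{Main construction}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $r\ge1$ and $s\ge0$ be integers with $rq^s\le n-k$. Then any $r$ failed nodes can be repaired by a linear scheme that downloads $t-s$ symbols of $B$ from each of any
\[ d=k+r(q^s-1) \]
surviving nodes. In particular, for every $1\le r\le n-k$, the code $\cC$ has a repair scheme for $r$ failures with bandwidth at most~\eqref{eq:mbw}.
\end{theorem}

\begin{proof}
Put $Q=q^s$. Let $I$ be the set of $r$ failed nodes and $J$ the set of $d$ chosen survivors. Take $\lambda_j$ from Fact~\ref{fact:lagrange} for the set $A=I\cup J$, which has size $k+rQ$. Since $Q<n\le q^t$, we may take $L$ from Fact~\ref{fact:L}. Define
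\[ E(X)=\prod_{i\in I}(X-\alpha_i), \qquad u_j=\lambda_jE(\alpha_j)^Q\,c_j\quad(j\in J). \]
Node $j\in J$ sends $L(u_j)$, written as $t-s$ coordinates in a fixed basis of the image of $L$.

Fix $i\in I$, and put $x_j=1/(\alpha_j-\alpha_i)$ for $j\in J$. For $1\le m\le Q$, consider
\[ h(X)=\frac{f(X)E(X)^Q}{(X-\alpha_i)^m}. \]
This is a polynomial of degree at most $k+rQ-2$. If $m<Q$, it vanishes at every failed point. If $m=Q$, it takes the value $E'(\alpha_i)^Qc_i$ at $\alpha_i$ and vanishes at the other failed points. So Fact~\ref{fact:lagrange} gives
\begin{equation}\label{eq:sums}
\sum_{j\in J}u_jx_j^m=
\begin{cases}
0 & \text{if } 1\le m<Q,\\
-\lambda_iE'(\alpha_i)^Q\,c_i & \text{if } m=Q.
\end{cases}
\end{equation}
Expanding $L$, and using the additivity of $z\mapsto z^q$ and then~\eqref{eq:sums}, we get
\begin{equation}\label{eq:formula}
\sum_{j\in J}L(u_j)\,x_j^Q
=\sum_{j\in J}u_jx_j^Q+\sum_{e=1}^s a_e\Bigl(\sum_{j\in J}u_jx_j^{q^{s-e}}\Bigr)^{q^e}
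=-\lambda_iE'(\alpha_i)^Q\,c_i .
\end{equation}
The center knows the left-hand side, and $\lambda_iE'(\alpha_i)^Q\neq0$ because the evaluation points are distinct. This recovers $c_i$ for every $i\in I$.

To deduce~\eqref{eq:mbw}, let $r\le r'\le n-k$. Then
\[ 1\le\frac{n-k+r'-1}{2r'-1}\le\frac{n-k}{r'}, \]
so the rounded logarithm $s$ in~\eqref{eq:mbw} satisfies $s\ge0$ and $r'q^s\le n-k$. The scheme above for $r'$ failures also handles $r$ failures, and it downloads $t-s$ symbols from each of at most $n-r'$ nodes.
\end{proof}

\begin{remark}[Size of the improvement]
Applied to a punctured code, the scheme of~\cite{MBW} needs $k+(2r-1)(q^s-1)$ nodes for the same download per node. Theorem~\ref{thm:main} replaces $2r-1$ by $r$. Take the example $q=2$, $n=|F|=256$, $k=79$, $r=4$ from~\cite{KKKLW}. Reading the file costs $632$ bits, the best puncturing of that scheme costs $600$ bits, and Theorem~\ref{thm:main} with $s=3$ costs $535$ bits.
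\end{remark}

\begin{remark}[Many failures]
With $s=1$, the bandwidth is less than $kt$ whenever $rq\le n-k$ and $r(q-1)(t-1)<k$. For full-length codes with fixed $q$ and fixed rate $0<R<1$, this allows $r$ of order $n/\log n$. The question in~\cite{MBW} of whether $\omega(n^R)$ failures can be repaired with nontrivial bandwidth thus has a positive answer. This gain comes from contacting fewer nodes, and puncturing the original scheme gives the same order.
\end{remark}

\subsection{The bound for small block sizes}\label{sec:small}
Theorem~3 of~\cite{MBW} gives the following bound, in the matrix form supplied by Remark~\ref{rem:converse}, for $r\ge2$ and
\[ t>\binom r2+\log_q\left(r\Bigl(r+\tbinom r2(q-1)\Bigr)(q-1)+1\right). \]
That condition implies $t>\binom r2+1\ge r$, and $t>r$ is all we need.

\begin{theorem}\label{thm:small}
Let $n=q^t$, $k=n-n/q$ and $2\le r<t$. Then $\cC$ has a linear repair scheme for $r$ failures with bandwidth at most $(n-r)r-(q-1)\binom r2$.
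\end{theorem}

\begin{proof}
First suppose that $(q,r)\ne(2,2)$, and put $\Delta=q^{r-1}-r$. We claim that $2\Delta\ge(q-1)(r-1)$. For $q\ge3$, Bernoulli's inequality gives $\Delta\ge(q-2)(r-1)$, which suffices. For $q=2$ the claim reads $2^r\ge3r-1$, which holds for $r\ge3$. Now take $s=t-r$. Since $n-k-rq^s=q^s\Delta\ge\Delta>0$, Theorem~\ref{thm:main} applies with $d\le n-r-\Delta$. The bandwidth is
\[ dr\le(n-r)r-r\Delta\le(n-r)r-(q-1)\binom r2. \]

For $q=r=2$ we combine two single-failure schemes using a multiplier of trace zero, an idea taken from~\cite{MBW}. The trace $\tr(z)=z+z^2+\cdots+z^{2^{t-1}}$ maps $F$ onto $B$, so it can serve as $L$ with $s=t-1$. Use it in~\eqref{eq:formula} for a single failure at $\alpha$. Here $A=[n]$, every $\lambda_j$ is $1$, and $z^Q=\sqrt z$, so
\begin{equation}\label{eq:single}
f(\alpha)=\sum_{\beta\in F\setminus\{\alpha\}}\frac{\tr\bigl(\sqrt{\beta+\alpha}\,f(\beta)\bigr)}{\sqrt{\beta+\alpha}}
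\qquad\text{whenever }\deg f<k.
\end{equation}
After an affine change of variable, we may assume that the two failed points are $0$ and $1$. The kernel of $\tr$ has $2^{t-1}\ge4$ elements, so it contains some $\delta\notin\{0,1\}$. The node at $\beta\notin\{0,1\}$ sends the two bits
\[ \tr\bigl(\sqrt\beta\,f(\beta)\bigr)\qquad\text{and}\qquad\tr\bigl(\delta\sqrt{\beta+1}\,f(\beta)\bigr). \]
By~\eqref{eq:single}, applied to $f$ at $0$ and to $\delta f$ at $1$, the center learns
\[ y_0=f(0)+\tr(f(1))\qquad\text{and}\qquad y_1=\delta f(1)+\tr(\delta f(0)). \]
Since $\tr(\delta)=0$, we have $\tr(\delta y_0)=\tr(\delta f(0))$. So $y_1$ yields $f(1)$, and then $y_0$ yields $f(0)$. At the surviving point $\beta=\delta^2/(1+\delta^2)$ the two bits coincide, and only one is sent. The bandwidth is $2(n-2)-1$, as required.
\end{proof}

\section{Conclusion}
Both Reed-Solomon bounds of~\cite{MBW} follow from the identity~\eqref{eq:formula}, which also serves as an explicit decoder. We close with two questions.
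\begin{enumerate}
\item Theorem~\ref{thm:main} spends $q^s$ parity symbols per failure to save $s$ symbols of $B$ per contacted node. For one failure in a full-length code with $n-k=q^s$, its bandwidth is optimal among linear schemes~\cite{DM}. How far is it from optimal for larger $r$?
\item The case $q=r=2$ of Theorem~\ref{thm:small} saves one bit through a coincidence between two messages. Can the messages $L(u_j)$ be shortened further in general, by choosing $L$ to create dependencies among them?
\end{enumerate}

\end{document}
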